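\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The exact range of the average subtree density of series-reduced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslegrave \cite{Has14} characterised, by their proportions of leaves and twigs, the sequences of series-reduced trees whose average subtree density tends to $\frac12$ or $\frac34$. We find the exact range of limiting densities for every possible pair of proportions. We also find the unique series-reduced tree of order $n$ with the smallest average subtree order for every $n\ge11$, and the unique one with the largest for every $n\ge12$.
\end{abstract}

\section{Introduction}
For a tree $T$ with $n$ vertices, let $\mu(T)$ be the mean order of a nonempty subtree, and let $D(T)=\mu(T)/n$ be the average subtree density. Jamison \cite{Jam83} began the study of these quantities and proved that paths minimise them. The maximum of $\mu$ is $n-2\log_2n+O(1)$ \cite{CWW21}. The trees attaining it were studied by Mol and Oellermann \cite{MO19}, and a proof of Jamison's conjecture that they are caterpillars is reported in \cite{J26}. Almost all their vertices have degree two.

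Our subject is the class $\mathcal T_3$ of series-reduced trees, those with at least four vertices and none of degree two. A \textit{twig} is an internal vertex with at most one internal neighbour. We write $\ell$, $k$ and $t$ for the numbers of leaves, internal vertices and twigs.

Vince and Wang \cite{VW10} proved that $\frac12\le D(T)<\frac34$ on $\mathcal T_3$. Haslegrave \cite{Has14} showed that, along a sequence of distinct trees, $D\to\frac12$ exactly when $\ell/n\to1$, and $D\to\frac34$ exactly when $\ell/n\to\frac12$ and $t/n\to0$. His estimates include $\mu(T)<\frac{3n}4-\frac{2t}5$ and $D(T)\ge\frac35-\frac{\ell}{10n}-o(1)$. More recently Cambie, Wagner and Wang \cite{CWW26} proved that $D$ converges along locally convergent sequences of trees without long paths, and studied the values it can approach.

Haslegrave's theorems describe two extreme points of the set of all limits of $(\ell/n,t/n,D)$. We determine the whole set (Theorem~\ref{range}), by proving explicit upper and lower bounds on $\mu(T)$ in terms of $\ell,k,t$ which are sharp up to an additive constant. We then replace the bounds of Vince and Wang by exact ones. For $n\ge11$ the star is the unique minimiser of $\mu$ (Theorem~\ref{min}). For $n\ge12$ the unique maximiser is a caterpillar with four leaves at one end, four or five at the other, and one at every other internal vertex (Theorem~\ref{max}). The maximum is $\frac{3n}4-\frac52+o(1)$ for even $n$ and $\frac{3n}4-\frac{173}{68}+o(1)$ for odd $n$.

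\section{Branches and rooted approximations}
A \textit{branch} is a rooted tree in which no vertex has exactly one child. Its leaves are the childless vertices, and its twigs are the internal vertices whose children are all leaves. The \textit{trivial} branch $\bullet$ is a single leaf. Write $[B_1,\dots,B_c]$ for the branch whose root has the branches $B_1,\dots,B_c$ as its children. Let $S_a=[\bullet,\dots,\bullet]$ have $a\ge2$ leaves. Put $B^+=[B,\bullet]$, and let $B^{+r}$ be the result of applying this operation $r$ times.

Let $\alpha(B)$ and $\lambda(B)$ be the number and mean order of the subtrees of $B$ containing the root, and put
\[
F=\alpha+1,\qquad m=\frac{\alpha\lambda}{F},\qquad w=\lambda-m=\frac\lambda F,\qquad \tau=\frac{m+3}{F+1}.
\]
We abbreviate $F(B_i)$ to $F_i$, and so on. For $B=[B_1,\dots,B_c]$ we have the standard recursions \cite{Jam83,VW10,Has14}
\[
\alpha(B)=\prod_iF_i,\qquad\lambda(B)=1+\sum_im_i.
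\]
Call $w(B)$ the \textit{toll} of the root of $B$. Let $W(B)$ be the sum of the tolls of all internal vertices, each regarded as the root of the branch formed by itself and its descendants. Since $m(\bullet)=w(\bullet)=\frac12$, induction gives
\begin{equation}\label{toll}
m(B)=k(B)+\tfrac12\ell(B)-W(B).
\end{equation}
Such sums are a familiar tool for subtree statistics (see \cite{Wag15,RW18}), and the rank bound of \cite{Has14} amounts to estimating each toll separately. Direct calculation gives $F(B^+)=2F(B)+1$ and
\begin{equation}\label{tail}
w+\tau=\frac{2\lambda+3}{\alpha+2},\qquad \tau(B)=w(B^+)+\tau(B^+).
\end{equation}

\begin{lemma}\label{basic}
A nontrivial branch with $\ell$ leaves has $F\ge5$, $m\ge\frac85$, $\tau\le\frac{23}{30}$ and $w\le\frac{3\ell-2}{2^{\ell+1}+2}\le\frac25$. If its order is at least $4$ then $w\le\frac3{10}$. If $\ell\ge5$ then $m+\frac12\le\frac54\sqrt F$.
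\end{lemma}
\begin{proof}
We have $\alpha\ge2^\ell$ and $2\le\lambda\le k+\frac\ell2\le\frac{3\ell}2-1$, and $m=w\alpha$. All the claims follow, once we note that the two branches with three leaves have tolls $\frac5{18}$ and $\frac{31}{110}$.
\end{proof}

\begin{lemma}[\cite{VW10}; see also {\cite[Lemma 7]{Has14}}]\label{vw}
A branch $B$ has at most $2\alpha(B)$ subtrees.
\end{lemma}

For a tree or branch $B$ and real $z$, put $G_z(B)=\sum_S(z-|S|)$, summed over all subtrees $S$. Thus $\mu(T)>z$ if and only if $G_z(T)<0$. Also
\begin{equation}\label{Grec}
G_z([B_1,\dots,B_c])=\alpha(z-\lambda)+\sum_iG_z(B_i).
\end{equation}

\begin{lemma}\label{Gbound}
If $z\ge m(B)$ then $G_z(B)\le2\alpha(z-m)+3\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{vw} it is enough to take $z=m$. We use induction, the trivial branch being clear. By \eqref{Grec}, $G_m(B)=-m+\sum_iG_m(B_i)$. Since $m_j\le\alpha_j/2$, the induction hypothesis gives
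\[
G_m(B_i)\le\alpha_i\Big(5+\sum_{j\ne i}\alpha_j\Big).
\]
If $B=B_1^+$ then $G_m(B)\le-m+6\alpha_1+(m-1)\le3\alpha$. Otherwise $G_m(B)\le5e_1+2e_2$, where $e_1,e_2,\dots$ are the elementary symmetric functions of the $\alpha_i$. This is at most $3\prod_i(1+\alpha_i)$ provided that $2e_1\le3+e_2+3e_3$. With two children, that holds because $\alpha_1,\alpha_2\ge4$. With more, it holds because $e_1\le e_2$ and $e_1\le3e_3$.
\end{proof}

If $T\in\mathcal T_3$ is not a star, deleting any edge between internal vertices \textit{splits} it into two nontrivial branches. Their leaves and twigs are precisely those of $T$. The next lemma sharpens the approximation in \cite[Corollary 10]{Has14}.

\begin{lemma}\label{edge}
If $T$ splits into $B_1$ and $B_2$, then
\[
m_1+m_2-\tau_1-\tau_2<\mu(T)<m_1+m_2.
\]
\end{lemma}
\begin{proof}
Put $K_z(B)=2F(z-m)+3F+3-G_z(B)$. We can rearrange the identity $G_z(T)=\alpha_1\alpha_2(z-\lambda_1-\lambda_2)+G_z(B_1)+G_z(B_2)$ in two ways:
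\begin{align}
G_z(T)&=F_1F_2(z-m_1-m_2)-z+\sum_YG_z(Y),\label{idA}\\
G_z(T)&=(F_1+1)(F_2+1)(z-m_1-m_2+\tau_1+\tau_2)-K_z(B_1)-K_z(B_2).\label{idB}
\end{align}
Here $Y$ runs over the children of the two roots.

Take $z=m_1+m_2$. As $m$ increases from child to parent, every branch within $Y$ has $\lambda\le m+\frac12<z$. So $G_z(Y)\ge z-1$ by \eqref{Grec}, and \eqref{idA} is at least $3z-4>0$.

Now take $z=m_1+m_2-\tau_1-\tau_2$. Then $z\ge m_1,m_2$ by Lemma~\ref{basic}, so $K_z(B_i)>0$ by Lemma~\ref{Gbound}, and \eqref{idB} is negative.
\end{proof}

We therefore need the extreme values of $W$ on a \textit{forest}, meaning a collection of branches, with given totals $\ell,k,t$. These totals satisfy
\begin{equation}\label{cone}
0\le t\le k\le\ell,\qquad 2t\le\ell.
\end{equation}

\section{Twigs and the upper bound}
Let $\varphi(a)=w(S_a)=\frac{a+2}{2^{a+1}+2}$ for integers $a\ge2$, and interpolate linearly between integers. For real $\ell,k,t$ satisfying \eqref{cone}, define
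\[
\Psi(\ell,k,t)=t\varphi(y),\qquad\text{where}\quad y=\frac{\min(\ell,\ \ell-k+2t)}{t},
\]
with $\Psi=0$ when $t=0$.

\begin{lemma}\label{psi}
Every forest has $W\ge\Psi(\ell,k,t)$.
\end{lemma}
\begin{proof}
For integers $a\ge4$ we have $\varphi(a-1)>\frac32\varphi(a)$ and $\varphi(a+1)>\frac12\varphi(a)$. Together with the values $\frac25,\frac5{18},\frac3{17}$ at $2,3,4$, this shows that $\varphi$ is decreasing and convex.

Let the twigs have $a_1,\dots,a_t$ leaves. Clearly $\sum a_i\le\ell$. Every internal vertex has at least two children, and the total number of children is less than $\ell+k$, so $\sum(a_i-2)\le\ell-k$. Hence $W\ge\sum\varphi(a_i)\ge t\varphi(y)$.
\end{proof}

\section{Regular branches and the lower bound}
Let $C_j=S_2^{+(j-2)}$ be the binary caterpillar with $j\ge2$ leaves. Put $B_{j,0}=C_j$ and $B_{j,h+1}=[B_{j,h},B_{j,h}]$, and call these branches \textit{regular}. The branch $B_{j,h}$ has $\ell=2^hj$, $k=\ell-1$ and $t=2^h$. Write
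\[
w_{j,h}=w(B_{j,h}),\qquad w_j=w(C_j),\qquad s_j=W(C_j)=\tfrac76-\tau(C_j),
\]
where the last equality comes from \eqref{tail}. For $\theta\ge0$ let
\[
f_\theta(j)=s_j+\sum_{h\ge1}2^{-h}\max(w_{j,h}-\theta,0),
\]
again interpolated linearly between integers. For real $\ell,k,t$ satisfying \eqref{cone}, define
\[
\Phi(\ell,k,t)=\min_{\theta\ge0}\big(tf_\theta(x)+\theta(k+t-xt)\big),\qquad\text{where}\quad x=\frac{\min(\ell,\ k+t)}t,
\]
with $\Phi=0$ when $t=0$. We shall show that $W\le\Phi$.

In this section we write $A=m+\frac12$, so that $w([B_1,B_2])=\frac{A_1+A_2}{1+F_1F_2}$. For nontrivial branches, write $P\prec Q$ if
\[
F(Q)\ge2F(P)\quad\text{and}\quad \frac{A(Q)}{F(Q)}\le\frac34\cdot\frac{A(P)}{F(P)}.
\]
This relation is transitive. The pairs $(F,A)$ for $C_2,C_3,C_4,B_{2,1}$ are $(5,\frac{21}{10})$, $(11,\frac{73}{22})$, $(23,\frac{213}{46})$ and $(26,\frac{59}{13})$.

\begin{lemma}\label{order}
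We have $B_{j,h}\prec B_{j+1,h}\prec B_{j,h+1}$ for all $j\ge2$ and $h\ge0$. For $h\ge1$ we have $w_{j+1,h}\le\frac25w_{j,h}$ and $w_{j,h+1}\le\frac16w_{j,h}$. Also $w_{j,1}\le w_{j+1}$.
\end{lemma}
\begin{proof}
Let $F,A$ refer to $C_j$. The values above give $C_2\prec C_3\prec B_{2,1}$. For $j\ge3$ we have $F\ge11$, $A\ge3$ and $A+1\le A(C_{j+1})\le A+\frac32$, while $B_{j,1}$ has $F(B_{j,1})=F^2+1$ and $A(B_{j,1})\le2A+\frac12$. So $C_j\prec C_{j+1}\prec B_{j,1}$.

Passing from $P$ to $[P,P]$ multiplies $A$ by a factor between $2$ and $\frac94$. If $P\prec Q$, passing to $[P,P]$ and $[Q,Q]$ multiplies the ratio $F(Q)/F(P)$ by at least $\frac{25}{13}$. Hence $[P,P]\prec[Q,Q]$, and the first claim follows by induction on $h$. Moreover $w([Q,Q])\le\frac38\cdot\frac{26}{25}w([P,P])\le\frac25w([P,P])$, which gives the second claim. Finally, $w_{j,1}=\frac{2A}{F^2+1}\le\frac{A+1}{2F+1}=w_{j+1}$.
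\end{proof}

Put
\[
E_j=\sum_{h\ge1}2^{-h}(w_{j,h}-w_{j+1,h}),\qquad\zeta(P,Q)=\frac{A(P)+A(Q)+\frac25}{F(P)F(Q)}.
\]
Note that $\zeta$ decreases when either argument increases in the order $\prec$.

\begin{lemma}\label{gap}
Both $\zeta(C_j,C_{j+2})$ and $E_j+\zeta(B_{j,1},C_{j+2})$ are at most $w_{j+1}-w_{j+2}$. The function $f_\theta$ is increasing and concave, and is less than $\frac76$.
\end{lemma}
\begin{proof}
For $j=2$ we have $w_3-w_4=\frac{31}{110}-\frac{95}{506}>0.094$, while $\zeta(C_2,C_4)<0.063$ and $\zeta(B_{2,1},C_4)<0.017$. By Lemma~\ref{order}, $E_2\le\frac12(w_{2,1}-w_{3,1})+\frac1{22}w_{2,1}<0.062$.

For $j\ge3$ let $F\ge11$ and $A\ge3$ refer to $C_j$. Then $E_j\le\frac6{11}w_{j,1}$, so
\[
E_j+\zeta(C_j,C_{j+2})\le\frac{12A}{11F^2}+\frac{2A+3.4}{4F^2}\le\frac{2A}{F^2}\le\frac{A-\frac12}{4F+2}\le w_{j+1}-w_{j+2}.
\]
The last step uses $w_{j+1}=\frac{A+1}{2F+1}$ and $w_{j+2}\le\frac{A+5/2}{4F+2}$.

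It follows that $f_\theta(j+1)-f_\theta(j)\in[w_{j+1}-E_j,w_{j+1}]\subseteq[w_{j+2},w_{j+1}]$. Since $f_\theta(j)\to\frac76$, the remaining claims follow.
\end{proof}

\begin{lemma}\label{cut}
Suppose that a vertex $v$ of $B$ has at least three children. Let $Y$ be the branch rooted at one of them, and let $B'=B-Y$. Then $W(B)\le W(B')+W(Y)$.
\end{lemma}
\begin{proof}
Consider a vertex on the path from $v$ to the root. Let $\alpha,\lambda,\dots$ refer to its branch in $B$, and $\alpha',\lambda',\dots$ to its branch in $B'$. We show by induction along the path that
\[
\alpha-\alpha'\ge\tfrac12\alpha(Y)(\alpha'+2),\qquad\lambda\ge\lambda'+m(Y),\qquad m\ge m'+m(Y).
\]
The first two inequalities hold at $v$. They imply the third, since $\lambda'\ge2$ and
\[
m\ge(\lambda'+m(Y))\Big(1-\frac1F\Big)=m'+m(Y)+\frac1F\Big(\lambda'\,\frac{\alpha-\alpha'}{F'}-m(Y)\Big).
\]
The third gives the second at the parent. The first also passes to the parent, because $\alpha,\alpha'$ become $p(\alpha+1),p(\alpha'+1)$ for some $p\ge2$. Now apply \eqref{toll} at the root.
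\end{proof}

We now come to the main step.

\begin{lemma}\label{dom}
Let $\beta,\theta\ge0$ and $\gamma\in\mathbb R$. If $W\le\beta\ell+\theta k+\gamma t$ holds for every regular branch, then it holds for every branch.
\end{lemma}
\begin{proof}
Put $g=W-\beta\ell-\theta k-\gamma t$ and $b=\beta+\theta$. Note that $g(\bullet)\le0$. In Lemma~\ref{cut}, choose $Y$ to be a leaf if $v$ has a leaf child. Then $\ell,k,t$ are additive over $B'$ and $Y$, so $g(B)\le g(B')+g(Y)$. It therefore suffices to consider nontrivial binary branches. We prove by induction on $t$ that
\begin{equation}\label{slack}
g(B)\le-\frac2{5F(B)}\quad\text{if $B$ is nontrivial, binary and not regular.}
\end{equation}
Such a branch has at least five leaves and has $F\ge53$. Conversely, a binary branch with $F\ge53$ has at least five leaves, and so has $A\le\frac54\sqrt F$.

Write $B=X^{+r}$, where $r\ge0$ and $X=[B_1,B_2]$ with $B_1,B_2$ nontrivial. Both $B_i$ and $B_i^+$ have fewer twigs than $B$. We have
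\[
g(X)=g(B_1)+g(B_2)+w(X)-\theta,\qquad g(B_i)\le\frac\theta2-\frac{A_i}{1+F_i^2}.
\]
The inequality follows from $g([B_i,B_i])\le0$ if $B_i$ is regular, and from \eqref{slack} otherwise. We first take $r=0$, in three cases.

\textit{Case 1: $B_1$ is not regular.} Use \eqref{slack} for $B_1$ and the inequality above for $B_2$. After multiplying by $1+F_1F_2$, it suffices to prove that
\[
\tfrac25(F_2-1)+\frac{A_2F_2(F_1-F_2)}{1+F_2^2}\ge A_1.
\]
If $F_2\ge F_1$, this follows from $\frac25(F_2-1)\ge\frac52\sqrt{F_2}\ge A_1+A_2$. If $F_2<F_1$, use $A_2F_2/(1+F_2^2)\ge2/F_2$. The left side is then at least
\[
\tfrac25F_2+\frac{2F_1}{F_2}-\tfrac{12}5\ge4\sqrt{F_1/5}-\tfrac{12}5\ge\tfrac54\sqrt{F_1}\ge A_1.
\]

\textit{Case 2: $B_1=B_{j,h}$ and $B_2=B_{j',h'}$ are distinct, with $|j-j'|\le1$.} By Lemma~\ref{order} we may assume that $B_1\prec B_2$. Then
\[
-F(X)g(X)\ge(F_2-F_1)\Big(\frac{A_1F_1}{1+F_1^2}-\frac{A_2F_2}{1+F_2^2}\Big)\ge\Big(\frac{25}{26}-\frac34\Big)A_1>\frac25.
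\]

\textit{Case 3: $B_1=B_{j,h}$ and $B_2=B_{j',h'}$, with $j'\ge j+2$.} We have
\[
2^{-h}\big(g(B_{j+1,h})-g(B_{j,h})\big)=w_{j+1}-b-\sum_{i=1}^h2^{-i}(w_{j,i}-w_{j+1,i}).
\]
Since $g\le0$ on regular branches, $g(B_1)\le2^{-h}g(B_1)\le b-w_{j+1}+E_j$, and the term $E_j$ may be omitted if $h=0$. The same identity for $(j'-1,h')$ gives $g(B_2)\le w_{j'}-b\le w_{j+2}-b$. As $w(X)+\frac2{5F(X)}\le\zeta(B_1,B_2)$, Lemmas~\ref{order} and~\ref{gap} give \eqref{slack}.

Now let $r\ge1$. We know that $g(X)\le0$, whether or not $X$ is regular. From $g(B_i^+)\le0$ we get $g(B_i)\le b-w(B_i^+)$. By \eqref{tail},
\[
w(B_1^+)+w(B_2^+)=\sum_{i=1}^2\frac{A_i+1}{2F_i+1}\ge\frac{2A_1+2A_2+4}{F_1F_2+2}\ge w(X)+\tau(X).
\]
Hence $g(X)\le2b-\tau(X)$. Also $g(B)=g(X)-rb+\tau(X)-\tau(B)$, so for $r\ge2$ we have $g(B)\le-\tau(B)$, which suffices. For $r=1$, averaging our two bounds on $g(X)$ gives $g(X)\le b-\frac12\tau(X)$, and so
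\[
g(B)\le\tfrac12\tau(X)-\tau(B)=-\frac{\frac32-w(B)}{F(B)+1}\le-\frac2{5F(B)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{phi}
Every forest has $W\le\Phi(\ell,k,t)$.
\end{lemma}
\begin{proof}
Assume $t>0$, and put $j=\lfloor x\rfloor$. For $\theta\ge w_{j,1}$, the values of $f_\theta$ on $[j,j+1]$ do not depend on $\theta$. So the minimum defining $\Phi$ is attained at some $\theta\le w_{j+1}$. If $xt=k+t$ we may, and do, choose $\theta=w_{j+1}$.

Let $L$ be the affine function that agrees with $f_\theta$ on $[j,j+1]$. Its slope is at least $w_{j+1}-\max(w_{j,1}-\theta,0)\ge\theta$, and equals $\theta$ if $\theta=w_{j+1}$. For every regular branch, concavity of $f_\theta$ gives
\[
2^{-h}W(B_{i,h})\le f_\theta(i)+\theta(1-2^{-h})\le L(i)+\theta(1-2^{-h}).
\]
That is, regular branches satisfy $W\le tL(\ell/t)+\theta(k+t-\ell)$. The right side is a linear form in $\ell,k,t$ to which Lemma~\ref{dom} applies, so the inequality holds for our forest. By the choice of $\theta$, its right side there equals $\Phi(\ell,k,t)$.
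\end{proof}

\section{The range of the density}
\begin{theorem}\label{bounds}
If $T\in\mathcal T_3$ is not a star, then
\[
n-\frac\ell2-\Phi(\ell,k,t)-\frac{23}{15}<\mu(T)<n-\frac\ell2-\Psi(\ell,k,t).
\]
Moreover, $\mu(T)>n-\frac\ell2-\frac{7t}6$.
\end{theorem}
\begin{proof}
The first statement follows from \eqref{toll} and Lemmas~\ref{basic}, \ref{edge}, \ref{psi} and~\ref{phi}. For the second, note that $\Phi\le\frac76t$ by Lemma~\ref{gap}. So a nontrivial branch satisfies $W(B)+\tau(B)=\lim_rW(B^{+r})\le\frac76t(B)$, and Lemma~\ref{edge} applies.
\end{proof}

To show that these bounds are sharp, we assemble forests into trees. All implied constants below are absolute.

\begin{lemma}\label{build}
Given a forest of $c$ branches with totals $\ell,k,t,W$, and an integer $1\le q\le c$, there is a tree $T\in\mathcal T_3$ with $\ell+4$ leaves, $k+q+2$ internal vertices and $t+2$ twigs, such that $\mu(T)=k+q+\frac\ell2-W+O(1)$.
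\end{lemma}
\begin{proof}
Attach the branches to a path with $q$ vertices so that every vertex receives at least one. Attach one copy of $S_2$ at each end (two copies in all). Split the tree at the edge leading to one of these copies. The branches rooted at the path vertices have distinct numbers of leaves, so their tolls sum to $O(1)$ by Lemma~\ref{basic}. Now use \eqref{toll} and Lemma~\ref{edge}.
\end{proof}

\begin{theorem}\label{range}
There is a sequence of distinct trees in $\mathcal T_3$ along which $(\ell/n,t/n,D)\to(\xi,\varepsilon,\delta)$ if and only if $\frac12\le\xi\le1$, $0\le\varepsilon\le\min(\frac\xi2,1-\xi)$ and
\[
1-\frac\xi2-\Phi(\xi,1-\xi,\varepsilon)\le\delta\le1-\frac\xi2-\Psi(\xi,1-\xi,\varepsilon).
\]
\end{theorem}
\begin{proof}
The functions $\Phi$ and $\Psi$ are homogeneous. They are also continuous; at $t=0$ this is because both lie between $0$ and $\frac76t$. So necessity follows from \eqref{cone} and Theorem~\ref{bounds}, stars giving the point $(1,0,\frac12)$.

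Conversely, take integers $\ell,k,t$ satisfying \eqref{cone} with $t\ge1$. We construct two forests, each with $\ell$ leaves, $t$ twigs, some number $k'\le k$ of internal vertices, and at least $k-k'$ branches.

The first consists of $t$ branches $S_{\lfloor y\rfloor}$ or $S_{\lceil y\rceil}$ with $yt$ leaves in all, and $\ell-yt$ trivial branches. It has $t+\ell-yt\ge k-t$ branches, and $W=\Psi$.

For the second, let $j=\lfloor x\rfloor$. Start with $t_j$ copies of $C_j$ and $t_{j+1}$ copies of $C_{j+1}$, where $t_j+t_{j+1}=t$ and there are $xt$ leaves in all. Add $\ell-xt$ trivial branches. This leaves $p=k+t-xt$ internal vertices to spend. One vertex merges two copies of $B_{i,h-1}$ into $B_{i,h}$ and adds $w_{i,h}$ to $W$, and up to $\lfloor t_i/2^h\rfloor$ such merges can be made. Make the merges in decreasing order of toll, until $p$ have been made or none remain. Let $\theta=0$ if fewer than $p$ were made. Otherwise let $\theta$ be the last toll added, with $\theta=w_{j,1}$ if $p=0$. Then
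\[
W=\theta p+\sum_{i=j}^{j+1}\Big(t_is_i+\sum_{h\ge1}\lfloor t_i/2^h\rfloor\max(w_{i,h}-\theta,0)\Big)\ge\Phi-1.
\]
This forest is binary, so it has $\ell-k'\ge k-k'$ branches.

Lemma~\ref{build} with $q=\max(1,k-k')$ now gives trees attaining either bound of Theorem~\ref{bounds}, with errors $O(1)$ in all parameters. Letting $(\ell,k,t)$ grow in the direction $(\xi,1-\xi,\varepsilon)$ gives the two extreme values of $\delta$. Applying Lemma~\ref{build} to a union of the two forests, built at suitable scales, gives every intermediate value.
\end{proof}

Since $\Psi>0$ whenever $\varepsilon>0$, the value $\delta=\frac34$ occurs exactly when $(\xi,\varepsilon)=(\frac12,0)$. This is Haslegrave's characterisation for $\frac34$. His characterisation for $\frac12$ is contained in the next result.

\begin{corollary}\label{leaves}
The limits of $(\ell/n,D)$ along sequences of distinct trees in $\mathcal T_3$ form the closed region between the line $\delta=1-\frac\xi2$ and the polygonal path through the points $(\ell(B)/|B|,m(B)/|B|)$ for $B=\bullet,C_2,C_3,B_{2,1},B_{2,2},\dots$. These points are
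\[
(1,\tfrac12),\ (\tfrac23,\tfrac8{15}),\ (\tfrac35,\tfrac{31}{55}),\ (\tfrac47,\tfrac{15}{26}),\ \dots\ \longrightarrow\ (\tfrac12,\,0.6289\ldots).
\]
\end{corollary}
\begin{proof}
The corresponding points $(k/\ell,W/\ell)$ are $(0,0)$, $(\frac12,\frac15)$, $(\frac23,\frac5{22})$, $(\frac34,\frac{25}{104})$, and so on. The successive slopes $\frac25,\frac9{55},\frac{45}{286},w_{2,2},w_{2,3},\dots$ are positive and decreasing. Every other regular branch $B_{j,h}$ has $j\ge3$, $k/\ell\ge\frac34$ and $W/\ell\le f_0(j)/j<0.24<\frac{25}{104}$. Here we use $f_0(3)<0.72$, $f_0(4)<0.9$ and $f_0<\frac76$. So Lemma~\ref{dom}, with $\gamma=0$, applies to the line through each side of this path, and Lemma~\ref{edge} gives the lower boundary. By Lemma~\ref{build}, it is attained by forests made of two consecutive types, and the upper boundary by forests of trivial branches. Unions give the points in between.
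\end{proof}

The first side of the path is Haslegrave's line $\delta=\frac35-\frac\xi{10}$, and the rest lies strictly above that line.

\section{The smallest average order}
\begin{theorem}\label{min}
For $n\ge11$, the star is the unique tree of order $n$ in $\mathcal T_3$ with the smallest value of $\mu$.
\end{theorem}
\begin{proof}
Put $z=\frac{n+1}2$ and $Z(T)=-G_z(T)$. The star has $Z=-\frac12(n-1)^2<0$. We show that every other tree has $Z>0$ if $n\ge12$, and has $Z\ge-9$ and at least $227$ subtrees if $n=11$. This suffices, since $\frac9{227}<\frac{50}{1034}$.

First let $2\le k\le4$, which covers $n=11$. For a nonempty connected set $\sigma$ of internal vertices, let $i$ be the number of internal vertices outside $\sigma$, and let $b$ be the number of leaves adjacent to them. Grouping subtrees by their internal vertices gives
\[
2Z=2^\ell Y-\ell(n-1),\qquad\text{where}\quad Y=\sum_\sigma2^{-b}(k-1-2i-b).
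\]
If $i\ge1$ then $b\ge2\ge k-2i$. Hence adding a leaf at an internal vertex does not decrease any term of $Y$. We describe a caterpillar by the numbers of leaves along its spine. Every tree under consideration arises by adding leaves to one of the following.
\begin{itemize}
\item For $k=2$: $(2,6)$ or $(3,4)$, with $Y=\frac9{64},\frac3{16}$.
\item For $k=3$: $(2,4,2)$, $(2,2,3)$ or $(2,1,4)$, with $Y=\frac38,\frac5{16},\frac9{32}$.
\item For $k=4$: $(3,1,1,2)$, $(2,2,1,2)$, $[S_3,S_2,S_2]$ or $[S_2,S_2,S_2,\bullet]$. These have order $11$, have $227,245,248,269$ subtrees, and have $Z=-1,-4,0,-8$. So $Y\ge\frac{27}{64}$.
\end{itemize}
For $n\ge12$ and $k=2,3,4$, the quantity $\ell(n-1)/2^\ell$ is at most $\frac{110}{1024},\frac{99}{512},\frac{88}{256}$ respectively, so $Z>0$. For $n=11$ and $k=2,3$ we get $Z\ge-9$, and there are at least $2^\ell\ge256$ subtrees.

For $k\ge5$ we use induction on $n$. The trees $(2,1,1,1,2)$, $[S_2,S_2,C_3]$ and $[S_2,S_2,S_2,S_2]$ have $Z=\frac{23}2$, $16$ and $122$. Any other tree with $k=5$ arises from one of these by adding leaves. If $k\ge6$, we can delete one leaf from a twig with at least three, or both leaves from a twig with two. So it suffices to show that, for a tree with $k\ge5$, the value of $Z$ increases when we add (i) one leaf at an internal vertex $v$, or (ii) two leaves at a leaf whose neighbour is $v$.

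Root the original tree at $v$, and let $\bar\alpha$ count its subtrees avoiding $v$. By \eqref{toll} and $w\le\frac25$, we have $\lambda\ge z+\frac{k-1}{10}\ge z+\frac25$, as in \cite[Lemma 11]{Has14}. Also $\alpha\ge2^\ell\ge2^{n/2+1}$. Since $v$ has at least three children, $\alpha=\prod(1+\alpha_i)\ge4\sum\alpha_i-4$, so $\bar\alpha\le\frac\alpha2+2$ by Lemma~\ref{vw}. The changes in $Z$ are
\begin{align*}
\text{(i)}\quad&\alpha(\lambda-z)-\tfrac12(\bar\alpha+n)\ge0.15\alpha-\tfrac n2-1,\\
\text{(ii)}\quad&\tfrac32\alpha(\lambda+\tfrac12-z)-\tfrac\alpha2-\bar\alpha-5z+4\ge0.35\alpha-5z+2.
\end{align*}
Both are positive for $n\ge12$.
\end{proof}

\section{The largest average order}
Put $d(B)=\frac{3|B|-1}4-m(B)$ and $\Delta(T)=\frac{3n}4-\frac12-\mu(T)$. Then $d(\bullet)=0$ and
\begin{equation}\label{drec}
d([B_1,\dots,B_c])=\sum_id(B_i)+\frac{c-2}4+w.
\end{equation}
By Lemma~\ref{edge},
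\begin{equation}\label{dsplit}
\Delta(T)>d(B_1)+d(B_2)\quad\text{whenever $T$ splits into $B_1$ and $B_2$.}
\end{equation}

\begin{lemma}\label{table}
A nontrivial branch of order $s$ has $d\ge d_s$, where
\[
\begin{array}{c|cccccccc}
s&3&4&5&6&7&8&9&\ge10\\\hline
d_s&0.4&0.527&0.676&0.723&0.8&0.852&0.88&0.93
\end{array}
\]
Every branch of order $6$ other than $S_3^+$ has $d>0.821$.
\end{lemma}
\begin{proof}
By \eqref{drec}, the nontrivial branches with $d<0.93$ can be generated from their children. Two nontrivial children give $d>0.96$. So each such branch is $S_a$ with $a\le5$, or $X^+$, or $[X,\bullet,\bullet]$ with $d(X)<0.68$; the one other candidate, $[S_2,\bullet,\bullet,\bullet]$, has $d=1$. The values of $d$, rounded down, are as follows.
\[
\begin{array}{c|cccc|c}
X&X&X^+&X^{+2}&X^{+3}&[X,\bullet,\bullet]\\\hline
S_2&0.4&0.681&0.869&0.989&0.821\\
S_3&0.527&0.723&0.852&0.933&0.891\\
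S_4&0.676&0.8&0.880&0.930&0.996\\
S_5&0.856&0.929&0.975&&
\end{array}
\]
Both $[S_2,\bullet,\bullet]^+$ and $[S_3,\bullet,\bullet]^+$ have $d>0.936$, so the list is complete.
\end{proof}

Let $T_{a,j,b}$ be the caterpillar $(a,1,\dots,1,b)$ with $j$ ones. It splits into $S_a^{+j}$ and $S_b$. By \eqref{tail} and \eqref{drec}, the operation $B\mapsto B^+$ preserves $d+\tau$ and doubles $F+1$. By \eqref{Grec}, it adds $z+4$ to $K_z$. So \eqref{idB} becomes
\begin{equation}\label{cat}
\begin{split}
-G_z(T_{a,j,b})={}&2^j(2^a+2)(2^b+2)\Big(\frac{3n}4-\frac12-\delta_a-\delta_b-z\Big)\\
&+K_z(S_a)+K_z(S_b)+j(z+4),
\end{split}
\end{equation}
where $\delta_a=\frac{a-2}4+\frac{a+5}{2^a+2}$. For $a=3,4,5$ we have $\delta_a=\frac{21}{20},1,\frac{71}{68}$ and $K_z(S_a)=7z+13$, $14z+10$, $29z-5$.

Let $Q_n$ be $T_{4,J,4}$ if $n=2J+10$, and $T_{4,J,5}$ if $n=2J+11$. Solving $G_z=0$ gives, respectively,
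\[
\mu(Q_n)=\frac{2^J(486J+1620)+4J+20}{324\cdot2^J-J-28},\qquad
\mu(Q_n)=\frac{2^J(918J+3492)+4J+5}{612\cdot2^J-J-43}.
\]
Hence $\Delta(Q_n)<\Delta_n$, where
\[
\begin{array}{c|cccccccc}
n&12&13&14&15,16&17,18&19&20&\ge21\\\hline
\Delta_n&1.657&1.768&1.789&1.876&1.944&1.986&2&2.045
\end{array}
\]
The last two entries hold because $\Delta(Q_n)<\delta_a+\delta_b$ by \eqref{cat}.

\begin{theorem}\label{max}
For $n\ge12$, the tree $Q_n$ is the unique tree of order $n$ in $\mathcal T_3$ with the largest value of $\mu$.
\end{theorem}
\begin{proof}
Let $T$ be a maximiser, and write $\mu=\mu(T)$, $\Delta=\Delta(T)<\Delta_n$ and $G=G_\mu$. Then $G(T)=0$, and $G(T')\ge0$ for every $T'\in\mathcal T_3$ of order $n$. The star has $\Delta>\frac n4-1>\Delta_n$, so $T$ is not a star. By the branches at a vertex $u$ we mean the components of $T-u$.

\textit{Step 1: the branches at a vertex do not include $\{S_2,S_2\}$, $\{S_2,S_3\}$ or $\{C_3\}$.} Suppose they include such a collection $X$, and let $Y$ consist of the others. Extend $F$ multiplicatively, and $m$ and $G$ additively, to collections. Then
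\[
0=G(T)=F_XF_Y(\mu-1-m_X-m_Y)+G_X+G_Y.
\]
Every branch involved has order at most $n-6$, so every branch within it has $\lambda\le\frac{3n-17}4<\mu$. Thus $G_X,G_Y\ge0$. As $Y$ has at least four vertices, Lemma~\ref{basic} gives $m_Y\le0.3F_Y$. Hence $\mu\le1+m_X+0.3F_Y$.

Form $T'$ by replacing $X$ with the collection $X'$ below.
\[
\begin{array}{cc|cc|c|c}
X&X'&F_X&F_{X'}&m_{X'}-m_X&G_{X'}/F_{X'}-G_X/F_X\\\hline
S_2,S_2&S_4,\bullet&25&34&>0.123&<0.138\mu-0.75\\
S_2,S_3&S_5,\bullet&45&66&>0.071&<0.198\mu-1.05\\
C_3&S_4&11&17&>0&<0
\end{array}
\]
In each row, our bound on $\mu$ gives the contradiction
\[
\frac{G(T')}{F_{X'}}\le-F_Y(m_{X'}-m_X)+\frac{G_{X'}}{F_{X'}}-\frac{G_X}{F_X}<0.
\]

\textit{Step 2: $T$ is a caterpillar.} Suppose that $u$ has nontrivial branches $B_1,B_2,B_3$, of orders $p_1\le p_2\le p_3$. By Step 1, $p_1+p_2\ge8$. Put $\Sigma=d_{p_1}+d_{p_2}+d_{p_3}$. By \eqref{drec} and \eqref{dsplit}, $\Delta$ exceeds $\Sigma+\frac14(\deg u-3)$ plus the values of $d$ on any further branches at $u$.

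We have $\Sigma\ge1.581$, $1.730$ or $1.846$ when $p_1+p_2+p_3$ is at least $12$, $13$ or $15$ respectively. So $u$ cannot have five branches, or a nontrivial fourth one. If it has a trivial fourth branch, then $n=p_1+p_2+p_3+2$ and $\Sigma+\frac14>\Delta_n$. Hence $\deg u=3$.

Unless $(p_1,p_2)$ is $(3,6)$, $(3,5)$ or $(4,4)$, the only triples with $\Sigma<2.045$ are $(4,5,5)$, $(4,5,6)$, $(4,5,7)$, $(5,5,5)$, $(4,6,6)$ and $(3,7,7)$. Each of these has $\Sigma>\Delta_n$. For $(3,6)$ we have $d([B_1,B_2])>1.187$, and $1.187+d_{p_3}>\Delta_{p_3+10}$. For $(3,5)$ and $(4,4)$ we have $d([B_1,B_2])>1.121$, and $1.121+d(B_3)>\Delta_{p_3+9}$ unless $B_3$ is $S_3$ or $S_3^+$.

By Step 1, this leaves $[S_3,S_3,S_3]$, $[S_3,S_3,S_3^+]$ and $[S_2,S_4,S_3^+]$. Their values of $\mu$ are $\frac{5658}{762}$, $\frac{13943}{1591}$ and $\frac{14607}{1671}$. These are less than $\mu(Q_{13})>7.48$ and $\mu(Q_{15})>8.87$, as appropriate.

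\textit{Step 3: $T$ is some $T_{a,j,b}$.} Suppose that a spine vertex $u$ has $c\ge2$ leaves and two nontrivial branches $B_1,B_2$. Label them so that $F_1(\mu-1-m_1)\le F_2(\mu-1-m_2)$. Form $T'$ by moving a leaf from $u$ to the root of $B_1$. Comparing the subtrees which contain that leaf gives
\[
-G(T')=2^{c-1}F_2x-\alpha_1(\mu-1-\lambda_1),
\]
where now
\[
x=\mu-2-m_2-\frac{c-1}2=\frac{3|B_1|+c}4-1-\big(\Delta-d(B_2)\big).
\]
We show that $-G(T')>0$, which is a contradiction.

Suppose first that $|B_1|+c\ge7$. By our labelling,
\[
\alpha_1(\mu-1-\lambda_1)<F_1(\mu-1-m_1)\le F_2\Big(x+\frac{c+1}2\Big),
\]
so it is enough that $(2^{c-1}-1)x\ge\frac{c+1}2$. This holds because $\Delta-d(B_2)<1.645$, which makes $x$ greater than $1.6$, $1.1$ or $0.6$ for $c=2$, $c=3$ or $c\ge4$ respectively.

Otherwise $B_1=S_a$, with $(a,c)=(2,2)$, $(2,3)$ or $(3,2)$. Then $|B_2|\ge n-7$, so $\Delta-d(B_2)\le\Delta_n-d_{n-7}\le1.115$. Hence $x\ge0.635$, $0.885$ or $1.385$ respectively. Now
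\[
-2^{-a}G(T')=(2^{c-1-a}F_2-1)x-m_2+\frac{a+1-c}2.
\]
Since $F_2\ge5$ and $m_2\le0.3(F_2-1)$, this is positive in all three cases.

\textit{Step 4: $T=Q_n$.} Let $T=T_{a,j,b}$ with $a\le b$. We have $d(S_6)>1.061$, $d(S_7)>1.284$, and $d(S_b)>\frac{b-2}4$ in general. For $b\ge6$ these give $d(S_b)+d_{n-b-1}>\Delta_n$, contradicting \eqref{dsplit}, unless $b=6$ and $n\ge20$. In that case we instead split off $S_6^{+2}$, which has $d>1.129$, and note that $1.129+d_{n-11}>\Delta_n$. So $b\le5$. If $a=2$ then $j\ge2$ and $C_3$ is a branch, contrary to Step 1. Thus $3\le a\le b\le5$.

Suppose that $T\ne Q_n$, and let $J\ge1$ be as in the definition of $Q_n$. Take \eqref{cat} with $z=\mu$ for both $T$ and $Q_n$, divide each equation by its factor $2^j(2^a+2)(2^b+2)$, and subtract. Since $G(T)=0\le G(Q_n)$, we obtain the following, according to the value of $(a,b)$.
\[
\begin{array}{cr@{\;}l}
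(3,3):&(31J-185)\mu+124J+1430&\ge1620\cdot2^J,\\
(3,5):&(536-4J)\mu-16J-1052&\ge2592\cdot2^J,\\
(5,5):&(1142-127J)\mu-508J-8048&\ge8262\cdot2^J,\\
(3,4):&(7J-56)\mu+28J+409&\ge36\cdot2^J.
\end{array}
\]
The first three are false because $0<\mu<\frac32J+7$. The fourth is false for $J\ge4$ because $0<\mu<\frac32J+8$. It is false for $J=1,2,3$ because $\mu\ge\mu(Q_n)>7.48$, $8.87$, $10.3$ respectively.
\end{proof}

\section{Final Remarks}
Neither threshold on $n$ can be lowered. For $n=10$, the tree $T_{2,2,2}$ has $\mu=\frac{704}{134}$, which is less than the value $\frac{2825}{521}$ for the star. For $n=11$, the tree $T_{3,1,4}$ has $\mu=\frac{2079}{338}$, which is more than $\mu(Q_{11})=\frac{3497}{569}$.

The coefficient $\frac76$ in Theorem~\ref{bounds} is also best possible. Indeed $\delta_2=\frac76$, so \eqref{cat} shows that $T_{2,j,2}$, which has two twigs, satisfies $\mu=n-\frac\ell2-\frac73+o(1)$ as $j\to\infty$.

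\end{document}
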